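\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\OOO{{\mathcal O}}
\def\RRR{{\mathcal R}}
\def\HHH{{\mathcal H}}
\def\JJJ{{\mathcal J}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\title{On smooth Mori dream spaces of fixed Picard number}
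\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Batyrev's finiteness conjecture for smooth toric varieties
to all smooth Mori dream spaces and prove it. For a fixed Picard
number and a fixed codimension of the Cox ring, the number of extremal
rays is bounded and only finitely many combinatorial types of
irrelevant ideals occur, whatever the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Mori dream space is a normal projective complex variety $X$ with
finitely generated divisor class group and finitely generated Cox ring
$$
\RRR(X) \ = \ \bigoplus_{\Cl(X)} \Gamma(X,\OOO_X(D)),
$$
see~\cite{HK,ADHL}. All smooth Fano varieties are of this
kind~\cite{BCHM}. We are concerned with the classification of smooth
Mori dream spaces of a given Picard number $\rho$ in arbitrary
dimension.

The model is the toric case, where the Cox ring is a polynomial ring.
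Kleinschmidt~\cite{Kl} settled $\rho=2$ and Batyrev~\cite{Ba} settled
$\rho=3$. In both results the variables fall into a few blocks, and
the combinatorics of the fan depends on the dimension only through the
sizes of these blocks. Batyrev conjectured that, for every $\rho$, the
number of primitive collections is bounded independently of the
dimension. Choi and Park~\cite{CP} proved this by showing that there
are only finitely many block patterns. Their theorem underlies the
work on $\rho=4$ in~\cite{CJV}.

Once the Cox ring has relations, the known classifications concern
small Picard numbers; see~\cite{FHN,FH,BM}. In particular, Hausen,
Laface and Mauz~\cite{HLM} treat the smooth Fano fourfolds of Picard
number two with a general hypersurface Cox ring. For $\rho=2$ the
combinatorial frame is given in advance: there are two extremal rays,
and the generator degrees are ordered linearly. For $\rho\ge3$, the
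evident bounds on the combinatorics grow with the number of generators
and hence with the dimension. To our knowledge, no finiteness theorem
was available here even for hypersurface Cox rings.

We prove such a theorem for all Cox rings. Let $f_1,\ldots,f_r$ be a
minimal system of homogeneous generators of $\RRR(X)$. The
\emph{codimension} of $\RRR(X)$ is
$$
c \ := \ r-\dim(\RRR(X)) \ = \ r-\dim(X)-\rho .
$$
So, $c=0$ for toric varieties and $c=1$ for hypersurface Cox rings.
The relations need not be general, they need not form a complete
intersection, and their number and degrees are arbitrary.

\begin{theorem}\label{thm:rays}
Let $X$ be a smooth Mori dream space of Picard number $\rho$ with a
Cox ring of codimension $c$. Then the Mori cone of $X$ has at most
$$
(2^\rho-1)\binom{\rho+c-1}{c}
$$
extremal rays. In particular, a smooth Fano variety of any dimension
with a hypersurface Cox ring has at most $\rho(2^\rho-1)$ elementary
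contractions.
\end{theorem}

The variety $X$ is recovered from its Cox ring and its
\emph{irrelevant ideal}, which is the radical of the ideal generated
by the sections of a very ample class. For a toric variety, this ideal
encodes the primitive collections.

\begin{theorem}\label{thm:blocks}
Let $X$ be a smooth Mori dream space of Picard number $\rho$ with a
Cox ring of codimension $c$. Then there are pairwise disjoint
non-empty blocks $A_1,\ldots,A_N\subseteq\{1,\ldots,r\}$, where
$$
N \ \le \ (2^\rho-1)(1+\rho+\ldots+\rho^c),
$$
and a collection $\JJJ$ of subsets of $\{1,\ldots,N\}$ such that the
irrelevant ideal of $X$ is the radical of
$$
\sum_{J\in\JJJ}\ \prod_{k\in J}\ \langle f_i;\ i\in A_k\rangle
\ \subseteq \ \RRR(X).
$$
Thus, for given $\rho$ and $c$, finitely many patterns $(N,\JJJ)$
account for the smooth Mori dream spaces of all dimensions.
\end{theorem}

As an application we obtain a vanishing theorem. In large dimension,
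it covers all but a bounded number of the cohomology groups of all
line bundles at once.

\begin{corollary}\label{cor:cohom}
Let $X$ be a smooth Mori dream space with a Cohen--Macaulay Cox ring,
for instance a smooth Fano variety. Then the number of integers $i$
such that $H^i(X,L)\ne0$ holds for some line bundle $L$ is bounded in
terms of $\rho$ and $c$.
\end{corollary}

Let us discuss the hypotheses and the relation to the toric case.

\begin{remark}\label{rem:prime}
The results hold for every $\QQ$-factorial Mori dream space if we
replace $2^\rho-1$ with $(p^\rho-1)/(p-1)$, where $p$ is a prime not
dividing the order of any local class group. We prove them in this
form. In particular, they hold as stated for locally factorial
varieties.
\end{remark}

\begin{remark}
Neither the dependence on $c$ nor the control of the singularities can
be dropped, already for $\rho=3$; see Proposition~\ref{prop:many}.
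For smooth Fano varieties with a hypersurface Cox ring, the bound of
Theorem~\ref{thm:rays} is optimal up to a factor polynomial in $\rho$;
see Example~\ref{ex:exp}. We do not claim that the other bounds are
sharp. The theorems concern combinatorial types and do not list the
generator and relation degrees.
\end{remark}

\begin{remark}
The idea of reducing the generator degrees modulo two is taken from
Choi and Park~\cite{CP}. On a smooth toric variety, every minimal
semistable set of degrees is a lattice basis. This fails as soon as
there is a relation, and the residues modulo two then no longer
determine semistability or separate the extremal rays; see
Examples~\ref{ex:33} and~\ref{ex:congruent}. We control this failure
with Krull's principal ideal theorem. Together with Bollob\'as's
inequality for set pairs, this gives Theorem~\ref{thm:rays}. For
Theorem~\ref{thm:blocks}, we isolate a bounded number of special
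generators and prove an exchange property for all the others.
\end{remark}

Section~\ref{sec:mds} provides the tools, and Sections~\ref{sec:rays}
and~\ref{sec:blocks} contain the proofs of the theorems.
Corollary~\ref{cor:cohom} is proved in Section~\ref{sec:cohom}, and the
examples are in Section~\ref{sec:ex}.

\tableofcontents

\section{Mori dream spaces}\label{sec:mds}

We fix the notation and recall the facts needed from~\cite{ADHL}. Then
we collect in Lemma~\ref{lem:supports} the three geometric
observations on which the proofs rest.

\begin{setting}\label{set}
Let $X$ be a $\QQ$-factorial Mori dream space of Picard number
$\rho\ge1$. Set $K:=\Cl(X)$ and $K_\QQ:=K\otimes\QQ$. Fix non-constant
homogeneous generators $f_1,\ldots,f_r$ of $R:=\RRR(X)$, and write
$w_i:=\deg(f_i)$ and $c:=r-\dim(R)$. The generators realize
$$
\bar X \ := \ \Spec R \ \subseteq \ \CC^r
$$
as an irreducible subvariety of codimension $c$. It is invariant under
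the diagonal action of $H:=\Spec\CC[K]$ with weights $w_1,\ldots,w_r$.
The $w_i$ are non-zero in $K_\QQ$ and generate a cone containing no
line. We have $X=\hat X/H$, where $\hat X\subseteq\bar X$ is the
complement of the zero set of the irrelevant ideal.

For $x\in\CC^r$ and $I\subseteq\{1,\ldots,r\}$, we write
$$
\supp(x) := \{i;\ x_i\ne0\},
\qquad
\omega_I := \cone(w_i;\ i\in I)\subseteq K_\QQ,
\qquad
\omega_x:=\omega_{\supp(x)}.
$$
Finally, $p$ is a prime not dividing the order of any local class
group of $X$. If $X$ is smooth, we take $p=2$. We denote by
$\bar w_i$ the residue of $w_i$ in
$$
\bar K \ := \ (K/K^{\rm tors})\otimes\FF_p \ \cong \ \FF_p^\rho .
$$
The space $\bar K$ has $\nu:=(p^\rho-1)/(p-1)$ lines and as many
hyperplanes.
\end{setting}

\begin{remark}\label{rem:facts}
In Setting~\ref{set}, the following statements hold;
see~\cite[Sections~1.6.2, 3.1.2, 3.3.1 and~3.3.2]{ADHL} and also the
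summary in~\cite[Section~3]{HLM}.
\begin{enumerate}
\item[(i)] For every ample $\theta\in K_\QQ$, we have
$\hat X=\{x\in\bar X;\ \theta\in\omega_x\}$.
\item[(ii)] The cone $\Nef(X)$ is of dimension $\rho$ and equals the
intersection of the finitely many cones $\omega_x$ with $x\in\hat X$.
Its interior is the ample cone.
\item[(iii)] The local class group of $X$ at the image of $x\in\hat X$
is the factor group of $K$ by the subgroup generated by the $w_i$ with
$i\in\supp(x)$.
\end{enumerate}
\end{remark}

\begin{definition}
We call $I\subseteq\{1,\ldots,r\}$ a \emph{support} if $I=\supp(x)$
holds for some $x\in\bar X$. We call $I$ \emph{deficient} if the
$\bar w_i$ with $i\in I$ do not span $\bar K$.
\end{definition}

If there is a primitive linear form $\gamma\colon K\to\ZZ$ with
$\gamma(w_i)\in p\ZZ$ for all $i\in I$, then $I$ is deficient. In
particular, $\dim(\omega_I)<\rho$ implies that $I$ is deficient.

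\begin{lemma}\label{lem:supports}
In Setting~\ref{set}, let $I$ be a support.
\begin{enumerate}
\item[(i)] For every face $\tau$ of $\omega_I$, the set
$\{i\in I;\ w_i\in\tau\}$ is a support.
\item[(ii)] For every $J\supseteq I$, there is a set
$Q\subseteq J\setminus I$ with $|Q|\le c$ such that $J\setminus Q$ is
a support.
\item[(iii)] If $I$ is deficient, then $\omega_I$ contains no ample
class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\bar X$ have support $I$. For~(i), take a linear form
$\gamma\colon K\to\ZZ$ that is non-negative on $\omega_I$ and cuts out
$\tau$. The points with coordinates $t^{\gamma(w_i)}x_i$, where
$t\in\CC^*$, lie in $\bar X$. Their limit for $t\to0$ has the desired
support.

We turn to~(ii). Let $\CC^J\subseteq\CC^r$ be the coordinate subspace
given by $J$, and let $W$ be an irreducible component of
$\bar X\cap\CC^J$ through $x$. Since $\CC^J$ is defined by $r-|J|$
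equations, Krull's principal ideal theorem gives $\dim(W)\ge|J|-c$.
Let $Q$ consist of all $i\in J$ such that the $i$-th coordinate
vanishes on $W$. Then $W\subseteq\CC^{J\setminus Q}$ implies
$|Q|\le c$, and $x\in W$ implies $Q\cap I=\emptyset$. The general
point of $W$ has support $J\setminus Q$.

For~(iii), suppose that $\omega_I$ contains an ample class. Then
$x\in\hat X$ holds. By Remark~\ref{rem:facts}~(iii), the $w_i$ with
$i\in I$ generate a subgroup of $K$ of finite index prime to $p$.
Hence their residues span $\bar K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rays}}\label{sec:rays}

We work in Setting~\ref{set}. The extremal rays of the Mori cone
correspond to the facets of $\Nef(X)$. By an \emph{extremal form} we
mean a primitive linear form $\gamma\colon K\to\ZZ$ that is
non-negative on $\Nef(X)$ and cuts out a facet. We attach two small
sets of generators to each extremal form. The first is
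$$
E_\gamma \ := \ \{i;\ \gamma(w_i)>0 \text{ and } \gamma(w_i)\in p\ZZ\}.
$$

\begin{proposition}\label{prop:pairs}
Let $\gamma$ be an extremal form.
\begin{enumerate}
\item[(i)] We have $|E_\gamma|\le c$.
\item[(ii)] There is a set $S_\gamma$ of at most $\rho-1$ indices with
$\gamma(w_i)=0$ for all $i\in S_\gamma$ such that every extremal form
$\gamma'\ne\gamma$ satisfies $\gamma'(w_i)>0$ for some $i\in S_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta$ lie in the relative interior of the facet
$\Nef(X)\cap\gamma^\perp$. Then $\gamma'(\eta)>0$ holds for all
extremal forms $\gamma'\ne\gamma$. By Remark~\ref{rem:facts}~(ii),
this facet is contained in a facet of some $\omega_x$ with
$x\in\hat X$. Thus, Lemma~\ref{lem:supports}~(i) provides a support
$I$ with
$$
\eta \ \in \ \omega_I \ \subseteq \ \gamma^\perp .
$$
By Carath\'eodory's theorem, $\eta\in\omega_{S_\gamma}$ holds for some
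$S_\gamma\subseteq I$ with at most $\rho-1$ elements. This
proves~(ii).

For~(i), suppose $|E_\gamma|>c$. Applying
Lemma~\ref{lem:supports}~(ii) to $J=I\cup E_\gamma$, we obtain a
support $I'$ with $I\subseteq I'\subseteq J$ that contains some
$i\in E_\gamma$. For small $\varepsilon>0$, all extremal forms are
positive on $\eta+\varepsilon w_i\in\omega_{I'}$. So, $\omega_{I'}$
contains an ample class. On the other hand, $I'$ is deficient, because
$\gamma(w_j)\in p\ZZ$ holds for all $j\in J$. This contradicts
Lemma~\ref{lem:supports}~(iii).
\end{proof}

We use the following theorem of Bollob\'as~\cite{Bo}. Let
$(S_1,E_1),\ldots,(S_m,E_m)$ be pairs of sets with $|S_k|\le a$ and
$|E_k|\le b$ such that $S_k\cap E_l$ is empty precisely for $k=l$.
Then $m\le\binom{a+b}{b}$ holds.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Being primitive, each extremal form induces a non-zero linear form on
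$\bar K$. Its kernel is one of the $\nu$ hyperplanes of $\bar K$.
Let $\gamma\ne\gamma'$ be extremal forms defining the same hyperplane.
By Proposition~\ref{prop:pairs}~(ii), there is an $i\in S_\gamma$ with
$\gamma'(w_i)>0$. From $\gamma(w_i)=0$ we infer
$\gamma'(w_i)\in p\ZZ$. Consequently,
$$
S_\gamma\cap E_{\gamma'} \ \ne \ \emptyset,
\qquad\qquad
S_\gamma\cap E_\gamma \ = \ \emptyset .
$$
Bollob\'as's theorem applies with $a=\rho-1$ and $b=c$. Hence each
hyperplane stems from at most $\binom{\rho+c-1}{c}$ extremal forms.
Altogether, there are at most $\nu\binom{\rho+c-1}{c}$ of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

We keep Setting~\ref{set} and fix an ample class $\theta$. The
difficulty is that a deficient set $F$ can satisfy
$\theta\in\omega_F$ if it is not a support. The first step is to find
a bounded set of generators responsible for this. The second step is
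to show that the remaining generators can be exchanged according to
their residues.

A \emph{transversal} of a collection of sets is a set meeting each
member of the collection. We need a standard branching argument for
small transversals.

\begin{lemma}\label{lem:kernel}
Let $\HHH$ be a collection of sets, each having at most $\rho$
elements. Then there is a set $\Sigma$ with
$|\Sigma|\le\rho+\ldots+\rho^c$ such that for every transversal $Q$ of
$\HHH$ with $|Q|\le c$, also $Q\cap\Sigma$ is a transversal of $\HHH$.
\end{lemma}

\begin{proof}
We use induction on $c$. If $c=0$ holds or $\HHH$ is empty, take
$\Sigma=\emptyset$. Otherwise, fix $B\in\HHH$. For $b\in B$, let
$\HHH_b$ consist of the members of $\HHH$ not containing $b$, and let
$\Sigma_b$ be the set provided by induction for $\HHH_b$ and $c-1$.
The union $\Sigma$ of $B$ and all the $\Sigma_b$ satisfies the bound.
A transversal $Q$ with $|Q|\le c$ contains some $b\in B$, and
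$Q\setminus\{b\}$ is a transversal of $\HHH_b$. Thus, $Q\cap\Sigma$
contains $b$ and a transversal of $\HHH_b$.
\end{proof}

\begin{construction}\label{constr:special}
For every hyperplane $\Lambda\subseteq\bar K$, set
$$
I_\Lambda := \{i;\ \bar w_i\in\Lambda\},
\qquad
\HHH_\Lambda := \{B\subseteq I_\Lambda;\ |B|\le\rho,\
\theta\in\omega_B\}.
$$
Let $\Sigma_\Lambda\subseteq I_\Lambda$ be the set obtained by applying
Lemma~\ref{lem:kernel} to $\HHH_\Lambda$. The \emph{special} indices
are the elements of the union $\Sigma$ of all $\Sigma_\Lambda$. We
have
$$
|\Sigma| \ \le \ \nu(\rho+\ldots+\rho^c).
$$
\end{construction}

The next proposition extends Lemma~\ref{lem:supports}~(iii) to sets of
which only the special part is required to be a support.

\begin{proposition}\label{prop:unstable}
Let $F\subseteq\{1,\ldots,r\}$ be deficient and assume that
$F\cap\Sigma$ is a support. Then $\theta\notin\omega_F$ holds.
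\end{proposition}

\begin{proof}
Choose a hyperplane $\Lambda$ with $F\subseteq I_\Lambda$. We apply
Lemma~\ref{lem:supports}~(ii) to $F\cap\Sigma\subseteq I_\Lambda$.
This gives a set $Q$ with $|Q|\le c$, disjoint from $F\cap\Sigma$,
such that $I_\Lambda\setminus Q$ is a support. As this support is
deficient, its cone does not contain $\theta$. Hence $Q$ is a
transversal of $\HHH_\Lambda$, and so is $Q\cap\Sigma_\Lambda$. The
latter set is disjoint from $F$. Thus, $F$ contains no member of
$\HHH_\Lambda$, and Carath\'eodory's theorem yields
$\theta\notin\omega_F$.
\end{proof}

\begin{definition}
A \emph{cell} is a pair $(G,B)$, where $G\subseteq\Sigma$ is a support
and $B$ is a set of non-special indices such that the $w_i$ with
$i\in B$ are linearly independent modulo the linear span of
$\omega_G$. The cell is \emph{ample} if $\theta\in\omega_{G\cup B}$
holds.
\end{definition}

\begin{lemma}\label{lem:cells}
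Let $I$ be a support and $\eta\in\omega_I$. Then there is a cell
$(G,B)$ with $G\cup B\subseteq I$ and $\eta\in\omega_{G\cup B}$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I\subseteq\Sigma$ holds, take
$(I,\emptyset)$. Otherwise, choose $v\in I\setminus\Sigma$. Since
$\omega_I$ contains no line, there is a maximal $s\ge0$ with
$\eta':=\eta-sw_v\in\omega_I$. Let $\tau$ be the face of $\omega_I$
containing $\eta'$ in its relative interior. By maximality of $s$, we
have $w_v\notin\tau$. As $\tau$ is a face, $w_v$ does not lie in the
linear span of $\tau$ either.

By Lemma~\ref{lem:supports}~(i), the set
$I':=\{i\in I;\ w_i\in\tau\}$ is a support. Induction gives a cell
$(G,B')$ with $G\cup B'\subseteq I'$ and $\eta'\in\omega_{G\cup B'}$.
Then $(G,B'\cup\{v\})$ is as wanted.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $(G,B)$ be an ample cell.
\begin{enumerate}
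\item[(i)] We have $\dim(\omega_G)+|B|=\rho$, and the residues
$\bar w_i$ with $i\in B$ are linearly independent in $\bar K$.
\item[(ii)] Let $v\in B$ and let $v'$ be a non-special index with
$\FF_p\bar w_{v'}=\FF_p\bar w_v$. Then replacing $v$ with $v'$ in $B$
gives again an ample cell.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:unstable}, the set $G\cup B$ is not
deficient. Hence $C:=\omega_{G\cup B}$ is of dimension $\rho$, which
gives the equation in~(i). Removing any $i\in B$ from $G\cup B$ lowers
the dimension of the cone and thus leaves a deficient set. So,
$\bar w_i$ is not in the span of the remaining residues. This
proves~(i).

We turn to~(ii). The cone $C$ is the direct sum of $\omega_G$ and the
rays through the $w_i$ with $i\in B$. Thus, each facet of $C$ is of
the form $\omega_F$, where $F$ is one of
$$
G\cup(B\setminus\{u\}) \text{ with } u\in B,
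\qquad\qquad
G'\cup B .
$$
Here $G'$ consists of all $i\in G$ such that $w_i$ lies in a given
facet of $\omega_G$. In both cases, $F\cap\Sigma$ is a support, by
Lemma~\ref{lem:supports}~(i).

Since the cone generated by all the $w_i$ contains no line, we have
$-w_{v'}\notin C$. Hence there is a maximal $s\ge0$ with
$\theta-sw_{v'}\in C$. This point lies on a facet $\omega_F$ of $C$,
and we obtain
$$
\theta \ \in \ \omega_{F\cup\{v'\}} .
$$
The set $F$ is deficient. If we had $v\in F$, then also $F\cup\{v'\}$
would be deficient, as $\bar w_{v'}$ is a multiple of $\bar w_v$. This
contradicts Proposition~\ref{prop:unstable}. We conclude
$F=G\cup(B\setminus\{v\})$. So, $B':=(B\setminus\{v\})\cup\{v'\}$
satisfies $\theta\in\omega_{G\cup B'}$.

The residues indexed by $G\cup B'$ span $\bar K$, because those indexed
by $G\cup B$ do. Hence $\omega_{G\cup B'}$ is of dimension $\rho$.
Together with $|B'|\le\rho-\dim(\omega_G)$, this shows that $(G,B')$
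is a cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
As blocks $A_1,\ldots,A_N$, we take the sets $\{i\}$ with $i\in\Sigma$
and the non-empty ones among the sets
$$
\{i\notin\Sigma;\ \FF_p\bar w_i=\ell\},
\qquad
\ell\subseteq\bar K \text{ a line}.
$$
They are pairwise disjoint, and $N\le\nu(1+\rho+\ldots+\rho^c)$ holds.
Consider an ample cell $(G,B)$. By
Proposition~\ref{prop:exchange}~(i), each element of $G\cup B$ lies in
a block, and no two lie in the same block. Let $J(G,B)$ be the set of
all $k$ such that $A_k$ meets $G\cup B$. Let $\JJJ$ be the collection
of these sets, where $(G,B)$ runs through the ample cells. For
$J\subseteq\{1,\ldots,N\}$, define
$$
U_J := \{x\in\CC^r;\ \supp(x)\cap A_k\ne\emptyset
\text{ for all } k\in J\},
\qquad
U := \bigcup_{J\in\JJJ}U_J .
$$
By the Nullstellensatz, the assertion is equivalent to
\begin{equation}\label{eq:U}
\hat X \ = \ \bar X\cap U .
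\end{equation}

Let $x\in\hat X$. Then $\theta\in\omega_x$ holds, and
Lemma~\ref{lem:cells} gives an ample cell $(G,B)$ with
$G\cup B\subseteq\supp(x)$. Thus, $x\in U_{J(G,B)}$.

Conversely, let $x\in\bar X\cap U_{J(G,B)}$ for an ample cell $(G,B)$.
Then $G\subseteq\supp(x)$ holds, because each special index forms a
block by itself. For each $v\in B$, the block of $v$ contains some
$v'\in\supp(x)$. Using Proposition~\ref{prop:exchange}~(ii), we replace
the elements of $B$ one by one and arrive at an ample cell $(G,B')$
with $G\cup B'\subseteq\supp(x)$. Hence $\theta\in\omega_x$ holds,
which means $x\in\hat X$.
\end{proof}

\section{Cohomology of line bundles}\label{sec:cohom}

The block sizes $r_k:=|A_k|$ locate the cohomology of all line bundles
up to a bounded error.

\begin{proposition}\label{prop:cohom}
In Setting~\ref{set}, assume that $R$ is Cohen--Macaulay, and let
$A_1,\ldots,A_N$ be the blocks from Section~\ref{sec:blocks}. If
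$H^i(X,\OOO_X(D))\ne0$ holds for some divisor $D$, then we have
$$
i \ = \ e+\sum_{k\in M}(r_k-1),
\qquad
M\subseteq\{1,\ldots,N\},
\quad
-c\le e<2^N .
$$
\end{proposition}

\begin{proof}
The quotient map $\hat X\to X$ is affine, and $\OOO_X(D)$ is a direct
summand of the direct image of $\OOO_{\hat X}$. Using~\eqref{eq:U}, we
obtain $H^i(U,\OOO_{\hat X})\ne0$. By the Auslander--Buchsbaum formula,
$R$ has a free resolution of length $c$ over $\CC[T_1,\ldots,T_r]$.
Restricting it to $U$ shows that $H^j(U,\OOO_U)\ne0$ holds for some $j$
with $i\le j\le i+c$.

The set $U$ is covered by at most $2^N$ sets $U_J$, and any
intersection of these is again of the form $U_J$ for some
$J\subseteq\{1,\ldots,N\}$. Each $U_J$ is the product of an affine
space and the spaces $\CC^{r_k}\setminus\{0\}$ with $k\in J$. By the
K\"unneth formula, its structure sheaf has cohomology only in the
degrees $\sum_{k\in M}(r_k-1)$ with $M\subseteq J$. The spectral
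sequence of the covering shows that $j$ is such a sum plus an integer
$a$ with $0\le a<2^N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cohom}]
Proposition~\ref{prop:cohom} leaves at most $2^N(2^N+c)$ values for
$i$, and Theorem~\ref{thm:blocks} bounds $N$. The Cox ring of a smooth
Fano variety is log terminal~\cite{GOST} and hence Cohen--Macaulay.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples show that the phenomena dealt with in
Sections~\ref{sec:rays} and~\ref{sec:blocks} occur already for smooth
Fano fourfolds of Picard number two.

\begin{example}\label{ex:33}
Consider a general member of family No.~33 of~\cite[Thm.~1.1]{HLM}.
Its Cox ring has a single relation $g$, and the degrees are
$$
[w_1,\ldots,w_7] =
\begin{bmatrix}1&1&2&1&0&0&0\\0&1&3&2&1&1&1\end{bmatrix},
\qquad
\deg(g)=(4,6),
\qquad
-\mathcal{K}_X=(1,3).
$$
Since $T_3^2$ and $T_1T_4^3$ are monomials of $g$, the set
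$I=\{1,2,3,4\}$ is a support. It meets all three non-zero residue
classes modulo two, as does the support of a general point. However,
$-\mathcal{K}_X\notin\omega_I$. So, the residue classes alone cannot
serve as blocks.
\end{example}

\begin{example}\label{ex:congruent}
Let $K\subseteq\ZZ^2$ consist of the pairs with even sum. Grade the
polynomial ring $S$ in $x_0,x_1,x_2,y_0,y_1,y_2,z_1,\ldots,z_5$ by
$$
\deg(x_i)=(2,0),\qquad \deg(y_i)=(0,2),\qquad \deg(z_i)=(1,1).
$$
Let $R$ be the factor ring by five general relations
$q_j(z)-b_j(x,y)$ of degree $(2,2)$. The quadrics $q_j$ have no common
zero in $\PP_4$, and the bilinear forms $b_j$ have none in
$\PP_2\times\PP_2$. Thus, on $\bar X=\Spec R$, we have $z\ne0$ if and
only if both $x\ne0$ and $y\ne0$ hold. These conditions define an open
set $\hat X$ with complement of codimension three. It is smooth by
Bertini's theorem, and $H$ acts freely on it.

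The smooth fourfold $X=\hat X/H$ is a general complete intersection of
five ample base point free divisors in the toric ninefold
$\Proj\bigoplus_k S_{(k,k)}$, which has class group $K$. For a normal
projective variety of dimension at least four, restriction to a general
member of such a system is an isomorphism on class groups~\cite{RS}.
Hence $\Cl(X)=K$ holds, and the normal ring $R$ is the Cox ring of $X$.
The nef cone is the positive quadrant and $-\mathcal{K}_X=(1,1)$. So,
$X$ is Fano. Its two extremal forms are the coordinate functions on
$K$, and they agree modulo two.
\end{example}

Exponential growth in $\rho$ of the number of primitive collections
was observed by Ho\c{s}ten~\cite{Ho}. For extremal rays of Fano
varieties, we can use a classical series.

\begin{example}\label{ex:exp}
The toric Fano manifold $V_{2m}$ of Voskresenskij and
Klyachko~\cite{VK} has Picard number $2m+2$. Its rays are generated by
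$\pm v_0,\ldots,\pm v_{2m}$, where $v_0+\ldots+v_{2m}=0$. The primitive
relations, which generate the Mori cone, are $v_i+(-v_i)=0$ and
$$
\sum_{i\in I}\varepsilon v_i \ = \ \sum_{i\notin I}(-\varepsilon v_i),
\qquad
|I|=m+1,\quad \varepsilon=\pm1 .
$$
Each relation of the first kind is a sum of two of the second kind. The
latter are permuted transitively by the symmetries of the fan, so all
of them are extremal. The product of $V_{2m}$ with a smooth quadric
threefold is a smooth Fano variety with a hypersurface Cox ring and
$\rho=2m+3$. It has $\binom{2m+2}{m+1}+1$ extremal rays, a number of
order $2^\rho/\sqrt{\rho}$.
\end{example}

Finally, we show that no bound in terms of $\rho$ alone exists, even
for complete intersection Cox rings.

\begin{proposition}\label{prop:many}
For every odd $m\ge11$, there are varieties of Picard number three with
$7m$ extremal rays of each of the following kinds:
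\begin{enumerate}
\item[(i)] a $\QQ$-factorial projective toric variety,
\item[(ii)] a smooth Mori dream space whose Cox ring is a complete
intersection defined by $3m+1$ relations.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $r=7m=2k+1$. Consider the cone over a regular $r$-gon at height
one with center $\theta=(0,0,1)$. We choose $w_1,\ldots,w_r\in\ZZ^3$ in
small conical neighbourhoods of its consecutive extremal rays. Let
$u_1,u_2,\ldots$ run periodically through the seven non-zero vectors
with entries in $\{0,1\}$. Proceeding inductively, we can achieve that
any three of the $w_i$ are linearly independent and that
$$
w_i \ \equiv \ u_i \quad \text{modulo}\quad
\prod_{a<b<d<i}\det(w_a,w_b,w_d).
$$

For any prime $q$, a plane $\Lambda\subseteq\FF_q^3$ contains the
residues of at most $3m+3$ of the $w_i$. Indeed, let $a<b<d$ be the
first three such indices. Then $q$ divides $\det(w_a,w_b,w_d)$, and
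hence $w_i\equiv u_i$ modulo $q$ holds for all $i>d$. The claim follows
because $\Lambda$ contains at most three of $u_1,\ldots,u_7$.
Consequently, any $3m+4$ of the $w_i$ generate $\ZZ^3$.

Let $Z$ be the quotient of the $\theta$-semistable locus of $\CC^r$ by
$H=(\CC^*)^3$, acting with weights $w_1,\ldots,w_r$. It is a
$\QQ$-factorial projective toric variety with class group $\ZZ^3$.
Its nef cone $\lambda$ is the chamber around $\theta$. This chamber has
$r$ facets, lying on the cones $\cone(w_i,w_{i+k})$ over the longest
diagonals, with indices taken modulo $r$. This proves~(i).

The unstable locus is the union of the coordinate subspaces given by
$k+1$ cyclically consecutive indices. By the above claim, the non-free
orbits form a closed subset of $Z$ of dimension at most $3m$. Take a
multiple $\mu$ of $\theta$ which is a very ample Cartier class, and let
$\bar X=\Spec R\subseteq\CC^r$ be defined by $3m+1$ general polynomials
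of degree $\mu$. The semistable part $\hat X$ is smooth of dimension
$4m-1$, and $H$ acts freely on it. Its complement in $\bar X$ is the
whole unstable locus, which has dimension $k+1\le4m-5$.

Thus, $R$ is a positively graded complete intersection which is
regular in codimension three. By Grothendieck's
theorem~\cite[Exp.~XI, Cor.~3.14]{SGA}, such a ring is factorial. It
follows that $X=\hat X/H$ is a smooth projective variety with
$\Cl(X)=\ZZ^3$ and Cox ring $R$. Its ample cone contains the interior
of $\lambda$. The sets $\{i,i+k\}$ are deficient supports, so
Lemma~\ref{lem:supports}~(iii) shows that no class on the boundary of
$\lambda$ is ample on $X$. We conclude $\Nef(X)=\lambda$, which
proves~(ii).
\end{proof}

\end{document}
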